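\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{mainA}{Theorem \ref{thm:unique}}
\newtheorem*{mainB}{Theorem \ref{thm:failure}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}(\mathbb{N})}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\cone}{\triangledown}
\newcommand{\cat}{^{\smallfrown}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Part 2 of Martin's Conjecture in the Enumeration Degrees}
\author{Claude}
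\date{Autonomous unpublished manuscript}

\begin{abstract}
The second part of Martin's Conjecture predicts that the definable increasing functions on the Turing degrees are well-ordered, with the jump as successor. We test this prediction in the enumeration degrees, where the Turing jump has two known order-preserving extensions: the enumeration jump and the skip. We prove that there are no others. A Borel order-preserving function that lies between the identity and the jump on the total degrees is, on a cone, the identity, the skip, or the enumeration jump. No uniformity is assumed. Two jumps higher, the hierarchy breaks down. The triple jump has an infinite descending sequence of arithmetical uniformly order-preserving extensions, and every cone contains a degree at which the values of Borel uniformly order-preserving functions realize every countable partial order. We conclude that the jump and the skip do not generate the uniformly invariant functions, a possibility left open by Nakid Cordero.
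\end{abstract}

\maketitle

\section{Introduction}

There are many Turing degrees between $\mathbf 0$ and $\mathbf 0'$, yet nobody has found a definable and degree-invariant way of going up by less than one jump. Martin's Conjecture explains this by classifying all the degree-invariant functions under the Axiom of Determinacy (AD). According to its first part, such a function is constant or increasing on a cone. Our subject is the second part.

\begin{conjecture}[Martin]\label{mc2}
Assume $AD$. Comparison on a cone prewellorders the increasing Turing-invariant functions, and the successor of a function is its jump.
\end{conjecture}

The classical evidence comes from two kinds of functions: those that respect Turing equivalence uniformly in the indices, and those that respect Turing reducibility.

\begin{theorem}[Steel \cite{Steel}, Slaman and Steel \cite{SS}]\label{thm:classical}
Conjecture~\ref{mc2} holds for uniformly invariant functions and for Borel order-preserving functions.
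\end{theorem}

The first part of the conjecture is also known for both classes, by work of Slaman and Steel \cite{SS} and of Lutz and Siskind \cite{LS}.

Nakid Cordero \cite{NC} asked how much of this survives in the enumeration degrees. They contain the Turing degrees, as the \emph{total} degrees, and the Turing jump extends to them in two ways: as Cooper's enumeration jump $A'$ \cite{Cooper} and as the skip $A^\diamond$ of Andrews et al.\ \cite{Skip}. Martin's Cone Theorem fails here, and Nakid Cordero used this to refute the literal translation of the conjecture, defining functions by cases over disjoint cofinal classes of degrees. On the other hand, building on Bard \cite{Bard}, he recovered the first part locally: a uniformly $e$-invariant function that is not constant on the degree of $A$ satisfies $A\leq_e f(A)$ or $A^\diamond\leq_e f(A)$.

Two questions that motivate \cite{NC} remain, and both belong to the second part of the conjecture. Are the enumeration jump and the skip the only reasonable extensions of the Turing jump? And do they generate all the uniformly $e$-invariant functions, once we allow for locally constant functions and definitions by cases \cite[Section~5]{NC}? We answer both. The answer to the first is positive for Borel order-preserving functions, with no uniformity assumption.

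\begin{mainA}
Let $f\colon\PN\to\PN$ be Borel and order-preserving, and suppose that $X\leq_e f(X)\leq_e X'$ for every total $X$ in some cone. Then $f$ is equivalent, on a cone of enumeration degrees, to one of
\[A\mapsto A,\qquad A\mapsto A^\diamond,\qquad A\mapsto A'.\]
\end{mainA}

The hypothesis only concerns total degrees, while the conclusion covers every enumeration degree in a cone. So this is a cone classification in a structure that has no cone theorem, and its proof does not use determinacy.

The answer to the second question is negative. We introduce arithmetical operators $J_{n,m}$ that are uniformly order-preserving, just as the jump and the skip are. On total degrees, $J_{n,m}$ is the $(m+1)$-st Turing jump, whatever the value of $n$. Elsewhere, $n$ matters.

\begin{mainB}
Every cone contains a set $A$ such that, for all $n\geq1$ and $m\geq2$,
\[J_{n,m}(A)\nleq_e\bigoplus\{J_{k,l}(A)\mid k>n\text{ or }l<m\}.\]
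In particular, $A''<_e\cdots<_eJ_{3,2}(A)<_eJ_{2,2}(A)<_eJ_{1,2}(A)\leq_eA'''$.
\end{mainB}

Thus both halves of Theorem~\ref{thm:classical} fail in the enumeration degrees, even for functions that satisfy both of its hypotheses, and the failure is visible at a single degree.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:failure}, we construct the operators $J_{n,m}$, prove Theorem~\ref{thm:failure}, and show that the jump and the skip do not generate them. Section~\ref{sec:op} studies an order-preserving function on generic lists of sets. If the function fails to respect inclusion there, it lies above the skip; if it does respect inclusion, we get upper bounds for its values. Section~\ref{sec:positive} turns these bounds into Theorem~\ref{thm:unique}. Our results do not settle any new case of Martin's Conjecture in the Turing degrees, and they leave open the interval between $A'$ and $A''$; see Section~\ref{sec:questions}.

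We work in $ZFC$ throughout.

\section{The Jump, the Skip, and the Scott Topology}\label{sec:prelim}

An enumeration operator is a c.e.\ set $\Gamma$ of axioms $\langle n,D\rangle$ with $D$ finite, and $\Gamma(A)$ is the set of all $n$ that have an axiom with $D\subseteq A$. We write $B\leq_eA$ when $B=\Gamma(A)$ for some $\Gamma$, and we fix the usual listing $\{\Gamma_e\}_{e\in\N}$. A \emph{cone} is a set of the form $\{A\mid A\geq_eC\}$, and $f\leq_e^\cone g$ means that $f(A)\leq_eg(A)$ on a cone. A function $f\colon\PN\to\PN$ is \emph{order-preserving} if $A\leq_eB$ implies $f(A)\leq_ef(B)$. It is \emph{uniformly} order-preserving if an index for the second reduction depends only on an index for the first. Such functions are uniformly $e$-invariant in the sense of \cite{NC}. A function is \emph{locally constant} if $A\equiv_eB$ implies $f(A)=f(B)$.

Let $X^+=X\oplus\overline X$; a set $X$ is \emph{total} if $X\equiv_eX^+$. We have $X\leq_TY$ if and only if $X^+\leq_eY^+$. With $K_A=\bigoplus_e\Gamma_e(A)$, the skip and the enumeration jump are
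\[A^\diamond=\overline{K_A}\qquad\text{and}\qquad A'=K_A\oplus\overline{K_A}.\]
Primes always denote enumeration jumps, while $X^{(m)}$ and $X^{(\omega)}$ always denote Turing jumps. Note that $A'\leq_TA^{(1)}$. We use the next two results freely.

\begin{proposition}[see \cite{Skip}]
The skip and the enumeration jump are uniformly order-preserving, and $A'\equiv_eA\oplus A^\diamond$. Moreover,
\begin{enumerate}[(a)]
\item If $B\leq_eA$, then $\overline B\leq_eA^\diamond$. In particular, $X^+\leq_eA$ implies $X^+\leq_eA^\diamond$.
\item $(X^+)^\diamond\equiv_e(X^+)'\equiv_e(X^{(1)})^+$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Soskov \cite{Soskov}]\label{thm:soskov}
For every $A$ there is a total $X\geq_eA$ with $X'\equiv_eA'$.
\end{theorem}

A collection $W$ of finite sets is a \emph{code} for the \emph{Scott open} set $\ca U_W=\{Y\mid\exists D\in W\,(D\subseteq Y)\}$ and for the \emph{Scott closed} set $\ca F_W=\PN\setminus\ca U_W$. These are open and closed, respectively, in Cantor space. A set belongs to $\ca F_W$ exactly when all of its finite subsets do, so $\ca F_W$ is closed under subsets. To treat the identity and the skip together, let $O$ stand for either one. An \emph{$O$-set} is a Scott open set if $O$ is the identity, and a Scott closed set if $O$ is the skip.

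\begin{lemma}\label{lem:normal}
Let $\Gamma$ be an enumeration operator and $C\subseteq\N$.
\begin{enumerate}[(a)]
\item There are $O$-sets $\ca B_{n,j}$ such that $n\in\Gamma(O(Y\oplus C))$ if and only if $Y\in\bigcup_j\ca B_{n,j}$.
\item Suppose that $C$ computes a set $H$ and, uniformly for $\langle n,j\rangle\in H$, codes for $O$-sets $\ca B_{n,j}$. Then, for every $Y$,
\[\{n\mid\exists j\,(\langle n,j\rangle\in H\ \&\ Y\in\ca B_{n,j})\}\leq_eO(Y\oplus C^+).\]
\item There is a $C$-c.e.\ set $I$ of triples such that, for every $Y$,
\[n\in\Gamma((Y\oplus C)')\iff\exists D,e\;\big((n,D,e)\in I\ \&\ D\subseteq Y\ \&\ Y\in\ca F_{W_e^C}\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be finite. Then $E\subseteq K_{Y\oplus C}$ if and only if $E\subseteq K_{D\oplus C}$ for some finite $D\subseteq Y$. Also, $E\cap K_{Y\oplus C}=\varnothing$ if and only if $Y\in\ca F_W$, where $W=\{D\mid E\cap K_{D\oplus C}\neq\varnothing\}$. Applying this to the axioms of $\Gamma$ gives (c) and the skip case of (a); the other case of (a) is immediate. For (b), let $W_{n,j}$ be the given codes. The set $\{\langle n,j\rangle\in H\mid Y\in\ca U_{W_{n,j}}\}$ is reducible to $Y\oplus C^+$, so its complement is reducible to $(Y\oplus C^+)^\diamond$, as is $H$.
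\end{proof}

We say that a property holds for \emph{generic} points of a Polish space if it holds on a comeager set. Every property that we consider in this way is Borel, so the Kuratowski--Ulam theorem applies \cite[8.41]{Kechris}. The symbol $\prec$ denotes the initial segment relation, and $[p]$ is the basic open set determined by $p$.

\section{Local Failure}\label{sec:failure}

An enumeration can present a number ambiguously, by listing two adjacent values for it. If the number lies in $\{0,\dots,n\}$, we can travel from $0$ to $n$ through $n$ ambiguous presentations. An enumeration operator can shorten such a path but, generically, it cannot lengthen it. Our operators measure this length. The codes below are related to the non-metrizable spaces that Kihara, Ng, and Pauly \cite{KNP} use to separate classes of enumeration degrees.

\subsection{The Operators}

A \emph{cell} is a set of the form $\{i\}$ or $\{i,i+1\}$. For $Y\subseteq\N$, write $Y(t)=\{i\mid\langle t,i\rangle\in Y\}$.

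\begin{definition}
Let $n\geq1$. A set $Y$ is an \emph{$n$-step function} if every $Y(t)$ is a cell contained in $\{0,\dots,n\}$. Given $Z\subseteq\N$, call $t$ \emph{pinned} if there is no $s$ with $\langle t,s\rangle\in Z$. An \emph{$n$-code} is a set $X=Z^+\oplus Y$ where $Y$ is an $n$-step function and $Y(t)$ is $\{0\}$ or $\{n\}$ for every pinned $t$. Its \emph{value} is $\val(X)=P_0\oplus P_1$, where
\[P_b=\{t\mid t\text{ is pinned and }Y(t)=\{bn\}\}.\]
For $n\geq1$ and $m\geq2$, define
\[J_{n,m}(A)=A''\oplus\big\{\langle e,i\rangle\mid\Gamma_e(A)\text{ is an $n$-code and }i\in\val(\Gamma_e(A))^{(m)}\big\}^+.\]
\end{definition}

\begin{proposition}\label{prop:basic}
Each $J_{n,m}$ is uniformly order-preserving and takes total values. Moreover,
\begin{enumerate}[(a)]
\item If $X\leq_eA$ is an $n$-code, then $\val(X)^+\leq_eA^\diamond$, uniformly in an index for $X$.
\item $J_{n,m}(A)\leq_T(A')^{(m)}$, uniformly in $n$ and $m$. In particular, $A''\leq_eJ_{n,2}(A)\leq_eA'''$.
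\item $J_{n+1,m}(A)\leq_eJ_{n,m}(A)$.
\item $J_{n,m}(B^+)\equiv_TB^{(m+1)}$ for every $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A=\Gamma_j(B)$, then $\Gamma_e(A)=\Gamma_e(\Gamma_j(B))$. This gives a many-one reduction of $J_{n,m}(A)$ to $J_{n,m}(B)$ that depends only on $j$.

For (a), note that $t\notin P_b$ exactly when $t$ is not pinned or $Y(t)$ has an element other than $bn$. So $\overline{P_b}\leq_eA$ and $P_b\leq_eA^\diamond$. The skip also enumerates $Z$, and hence the numbers that are not pinned. These three sets partition $\N$.

Being an $n$-code is a $\Pi^0_2$ property, and $A'$ computes the sets $\Gamma_e(A)$ uniformly. So $A''$ decides which of them are $n$-codes, and (b) follows from (a). For (c), use this together with the fact that replacing each value $i$ by $\min(i,n)$ turns an $(n+1)$-code into an $n$-code with the same value. For (d), apply (b), and observe that $B$ computes an $n$-code with $P_0=\overline{B^{(1)}}$.
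\end{proof}

\subsection{Generic Codes}

Fix $n\geq1$. Let $\Sigma_n$ be the countable discrete alphabet that consists of a symbol $*$ and all pairs $(s,c)$, where $s\in\N$ and $c\subseteq\{0,\dots,n\}$ is a cell. Given $x\in\Sigma_n^\N$ and $u\in2^\N$, define an $n$-code $x[u]=Z_x^+\oplus Y$ as follows:
\begin{itemize}
\item If $x(t)=(s,c)$, put $\langle t,s\rangle$ into $Z_x$ and let $Y(t)=c$.
\item If $x(t)$ is the $j$-th star of $x$, counting from $0$, leave $t$ pinned and let $Y(t)=\{n\cdot u(j)\}$.
\end{itemize}
A generic $x$ has infinitely many stars, and then $u\leq_T\val(x[u])\leq_Tx[u]^{(1)}$.

The next lemmas rest on the fact that no finite part of $x[u]$ reveals a star. Given $p\prec x$ and $N\geq|p|$, let $\tilde p$ be obtained from $x\res N$ by replacing each star at a position $t\geq|p|$ with $(N,Y(t))$. Then $\tilde p$ extends $p$ without adding stars, and
\begin{itemize}
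\item[$(\star)$] if $\tilde x\succ\tilde p$ and $\tilde u$ agrees with $u$ on the bits used by the stars of $p$, then $\tilde x[\tilde u]$ and $x[u]$ agree on all questions about pairs $\langle t,s\rangle$ with $t,s<N$.
\end{itemize}

The first lemma is a form of Friedberg's jump inversion argument.

\begin{lemma}\label{lem:jump}
Let $B\subseteq\N$.
\begin{enumerate}[(a)]
\item For every $u$ and generic $x$, we have $(B\oplus x[u])^{(1)}\leq_TB^{(1)}\oplus x\oplus u$.
\item For generic $(x,u)$, we have $u\nleq_TB\oplus x[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say that $p\in\Sigma_n^{<\N}$ \emph{halts $e$} if the $e$-th oracle machine halts using only $B$ and the part of $x[u]$ determined by $p$ and $u$. Say that $p$ \emph{decides $e$} if either $p$ halts $e$, or no extension of $p$ without new stars does. The strings that decide $e$ are dense, so a generic $x$ extends one for every $e$. The second alternative is a $\Pi^0_1(B)$ question about $p$ and finitely many bits of $u$, so $B^{(1)}\oplus x\oplus u$ can find such a $p\prec x$. If the second alternative holds, then the machine diverges on $B\oplus x[u]$ by $(\star)$.

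(b) Suppose that the set of $(x,u)$ with $\Phi^{B\oplus x[u]}=u$ is dense in $[p]\times[\tau]$. Extending $p$ or $\tau$, we may assume that $p$ has exactly $j=|\tau|$ stars. Take such a pair $(x,u)\in[p]\times[\tau]$, let $N\geq|p|$ bound the questions asked by the computation on input $j$, and form $\tilde p$. Now take another such pair $(\tilde x,\tilde u)\in[\tilde p]\times[\tau\cat(1-u(j))]$. By $(\star)$, the computation on $j$ is unchanged, although $\tilde u(j)\neq u(j)$. This is a contradiction.
\end{proof}

The second lemma says that paths cannot be lengthened.

\begin{lemma}\label{lem:stretch}
Fix $B$ and $u$, and let $x\in\Sigma_n^\N$ be generic. If $k>n$ and $X\leq_eB^+\oplus x[u]$ is a $k$-code, then $\val(X)$ is $\Pi^0_1$ relative to $B\oplus Z_x$.
\end{lemma}

\begin{proof}
Write $x[u]=Z_x^+\oplus Y$. We first show that if $\Gamma(B^+\oplus x[u])$ is a $k$-step function, then it is contained in a set $V$, c.e.\ in $B\oplus Z_x$, such that every $V(a)$ has diameter at most $n$.

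Let $M$ be the Borel set of all $\tilde x$ for which $\Gamma(B^+\oplus\tilde x[u])$ is a $k$-step function. Since $x\in M$ is generic, $M$ is comeager in $[p]$ for some $p\prec x$. Let $V$ be the union of the sets $\Gamma(B^+\oplus(Z_x^+\oplus Y_0))$ over all $n$-step functions $Y_0$ such that $Y_0(t)=Y(t)$ for $t<|p|$. Axioms are finite, so $V$ is c.e.\ in $B\oplus Z_x$. It contains $\Gamma(B^+\oplus x[u])$.

Suppose that $i_0,i_1\in V(a)$, as witnessed by $Y_0$ and $Y_1$. Choose $N\geq|p|$ so that the two axioms used only mention pairs $\langle t,s\rangle$ with $t,s<N$. There are exactly $n$ two-element cells in $\{0,\dots,n\}$. So, for each $t\in[|p|,N)$, we can choose two-element cells $E_1(t),\dots,E_n(t)$ such that
\[Y_0(t)\subseteq E_1(t),\qquad Y_1(t)\subseteq E_n(t),\qquad E_j(t)\cap E_{j+1}(t)\neq\varnothing.\]
Let $s_t=N$ if $x(t)=*$, and let $s_t$ be the first component of $x(t)$ otherwise. For each sequence $R$ of cells in $\{0,\dots,n\}$ indexed by $[|p|,N)$, let $p_R$ be $p$ followed by the letters $(s_t,R(t))$. There are finitely many $R$, so there is a single $w$ with $p_R{}\cat w\in M$ for all of them. Then
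\[c(R)=\Gamma\big(B^+\oplus(p_R{}\cat w)[u]\big)(a)\]
is a cell. The codes $(p_R{}\cat w)[u]$ differ only in the cells $R(t)$, so $c(R)$ is monotone in $R$ under coordinatewise inclusion. By the choice of $N$, we have $i_0\in c(E_1)$ and $i_1\in c(E_n)$. Moreover,
\[c(E_j)\cap c(E_{j+1})\supseteq c(E_j\cap E_{j+1})\neq\varnothing.\]
So $i_0$ and $i_1$ are linked by a chain of $n$ cells, and $|i_0-i_1|\leq n$.

Now let $X=\tilde Z^+\oplus\tilde Y$ be a $k$-code below $B^+\oplus x[u]$. Consider the $k$-step function with value $\{k\}$ on $\tilde Z$ and $\{0\}$ elsewhere. In the corresponding set $V$, each $V(a)$ contains exactly one of $0$ and $k$, so $\tilde Z\leq_TB\oplus Z_x$. Hence being pinned in $X$ is $\Pi^0_1$ relative to $B\oplus Z_x$. Next, take the set $V$ that corresponds to $\tilde Y$. For pinned $a$, we have $\tilde Y(a)=\{0\}$ if and only if $k\notin V(a)$, and $\tilde Y(a)=\{k\}$ if and only if $0\notin V(a)$. These conditions are also $\Pi^0_1$ relative to $B\oplus Z_x$.
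\end{proof}

\subsection{Independence at a Single Degree}

\begin{theorem}\label{thm:failure}
Every cone contains a set $A$ such that, for all $n\geq1$ and $m\geq2$,
\[J_{n,m}(A)\nleq_e\bigoplus\{J_{k,l}(A)\mid k>n\text{ or }l<m\}.\]
In particular, $A''<_e\cdots<_eJ_{3,2}(A)<_eJ_{2,2}(A)<_eJ_{1,2}(A)\leq_eA'''$.
\end{theorem}

\begin{proof}
Let $C$ be the base of the cone. An \emph{$(n,m)$-tower} is a point $(x_0,\dots,x_m,u_{m+1})$ of $(\Sigma_n^\N)^{m+1}\times2^\N$. It determines $n$-codes $u_m,\dots,u_0$ by $u_i=x_i[u_{i+1}]$. Choose one tower for each pair $(n,m)$, generically in the product of these spaces. Write $X_{n,m}$ for the bottom $u_0$ of the $(n,m)$-tower and $G_{n,m}$ for its top $u_{m+1}$. Set
\[A=C\oplus\bigoplus_{n,m}X_{n,m},\]
and let $Q_{n,m}$ be the join in the statement. Since $u_1\leq_T\val(u_0)$ and $u_{i+1}\leq_Tu_i^{(1)}$,
\begin{equation}\label{eq:sees}
G_{n,m}\leq_T\val(X_{n,m})^{(m)}\leq_TJ_{n,m}(A).
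\end{equation}
We will show that, for any fixed $S\subseteq\N$, a generic choice of towers satisfies
\begin{equation}\label{eq:hides}
G_{n,m}\nleq_T(A\oplus S)^{(m)}\oplus Q_{n,m}.
\end{equation}
All the sets $J_{n,m}(A)$ and $Q_{n,m}$ are total, so the first assertion follows. The second then follows from Proposition~\ref{prop:basic}.

Fix $(n,m)$ and all the other towers. Let $B$ be the join of $C$, $S$, and the bottoms of the other towers, and let $T=B\oplus u_0$. Then $A\oplus S\leq_TT$ and $A\leq_eB^+\oplus x_0[u_1]$.

If $l<m$, then $J_{k,l}(A)\leq_TT^{(l+1)}\leq_TT^{(m)}$, uniformly, by Proposition~\ref{prop:basic}(b). Suppose instead that $k>n$. The oracle $T^{(2)}$ computes $A''$ and decides whether $\Gamma_e(A)$ is a $k$-code. If it is, its value is $\Pi^0_1$ relative to $B\oplus Z_{x_0}$ by Lemma~\ref{lem:stretch}. This value and all the $\Pi^0_1(B\oplus Z_{x_0})$ sets are uniformly computable from $T^{(1)}$, so $T^{(2)}$ can find a $\Pi^0_1(B\oplus Z_{x_0})$ index for it. From this index, $(B\oplus x_0)^{(\omega)}$ computes all the finite jumps of the value. Since $m\geq2$, we conclude that
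\[(A\oplus S)^{(m)}\oplus Q_{n,m}\leq_TT^{(m)}\oplus(B\oplus x_0)^{(\omega)}.\]

Let $B_0=B$ and $B_{i+1}=B_i^{(1)}\oplus x_i$. Neither $B_i$ nor $u_{i+1}$ depends on $x_i$, so Lemma~\ref{lem:jump}(a) gives $(B_i\oplus u_i)^{(1)}\leq_TB_{i+1}\oplus u_{i+1}$. By induction, $T^{(m)}\leq_TB_m\oplus u_m$. Therefore
\[(A\oplus S)^{(m)}\oplus Q_{n,m}\leq_TB_m^{(\omega)}\oplus x_m[u_{m+1}].\]
As $B_m$ does not depend on $(x_m,u_{m+1})$, Lemma~\ref{lem:jump}(b) yields \eqref{eq:hides}.
\end{proof}

Trading the length of the paths against the number of jumps turns the descending sequence into an independent one. For a set $S$ of positive integers, let
\[F_S(A)=\{\langle n,i\rangle\mid n\in S\ \&\ i\in J_{n,n+1}(A)\}.\]
This function is Borel. It is uniformly order-preserving, because the many-one reduction in the proof of Proposition~\ref{prop:basic} can be applied in every column.

\begin{corollary}
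$F_S\leq_e^\cone F_T$ if and only if $S\subseteq T$. Moreover, every cone contains a set $A$ such that every countable partial order embeds into $\{\deg_e(F_S(A))\mid S\text{ is computable}\}$.
\end{corollary}

\begin{proof}
If $S\subseteq T$, then $F_S(A)\leq_eF_T(A)$ for all $A\geq_eS$. If $n\in S\setminus T$ and $A\geq_eT$ is given by Theorem~\ref{thm:failure}, then $F_T(A)\leq_eQ_{n,n+1}$, and so $F_S(A)\nleq_eF_T(A)$. For the second assertion, take a computable partial order into which all countable partial orders embed, and let $S$ range over its principal ideals.
\end{proof}

Finally, the new operators cannot be built from the old ones. This remains true if we allow locally constant functions and use a different expression at each degree.

\begin{corollary}
Let $n\geq2$ and let $g_0,g_1,\dots$ be Borel locally constant functions. Every cone contains a set $A$ such that $J_{n,2}(A)$ is not equivalent to any set obtained from $A,g_0(A),g_1(A),\dots$ by finitely many joins, skips, and enumeration jumps.
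\end{corollary}

\begin{proof}
Take $A$ as in the proof of Theorem~\ref{thm:failure}. Any two basic open sets in the space of towers can be shrunk until they specify initial segments of the same lengths and with the same numbers of stars. Exchanging these initial segments is a homeomorphism between them, and it changes $A$ only finitely. Hence each event $j\in g_i(A)$ is meager or comeager, and $g_i(A)$ has a fixed value $S_i$ for generic towers. Let $S=(\bigoplus_iS_i)^{(\omega)}$, and choose the towers so that \eqref{eq:hides} holds as well.

Consider an expression with value $E$, and rewrite every jump $X'$ in it as $X\oplus X^\diamond$. If each occurrence of $A$ lies under at most two skips, then $E\leq_T(A\oplus S)^{(2)}$. So $E$ does not compute $G_{n,2}$, and $J_{n,2}(A)\nleq_eE$ by \eqref{eq:sees}. Otherwise, $E$ is above the $k$-th skip of $A$ for some $k\geq3$. By Proposition~\ref{prop:basic}(a), $\val(X_{1,2})^+\leq_eA^\diamond$, and so
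\[G_{1,2}^+\leq_e\big(\val(X_{1,2})^{(2)}\big)^+\leq_eE.\]
Since $n>1$, \eqref{eq:hides} shows that $J_{n,2}(A)$ does not compute $G_{1,2}$. Thus $E\nleq_eJ_{n,2}(A)$.
\end{proof}

\section{Order Preservation}\label{sec:op}

We now prepare for the positive result. Throughout this section, $f$ is Borel and order-preserving.

Let $\ca Y\subseteq\PN$ be a countable family that contains $\varnothing$ and $\N$ and is closed under adding finitely many elements to a set. Give $\ca Y^\N$ the product of the discrete topologies. We identify a sequence of sets with its join, so $f(y)$ makes sense for $y\in\ca Y^\N$. A \emph{condition} is a finite sequence $p\in\ca Y^{<\N}$, and $p$ \emph{forces} a property of $y$ if the property holds for generic $y\in[p]$. For conditions of equal length, $q\subseteq r$ means coordinatewise inclusion.

\begin{definition}
A condition $p$ is \emph{monotone} if there are no $n$ and no extensions $q\subseteq r$ of $p$ such that $q$ forces $n\in f(y)$ and $r$ forces $n\notin f(y)$. It is \emph{antitone} if there are no $n$ and no extensions $q\subseteq r$ of $p$ such that $q$ forces $n\notin f(y)$ and $r$ forces $n\in f(y)$.
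\end{definition}

Both properties pass to extensions. Suppose that $p$ is monotone, that $q\subseteq r$ extend $p$, and that $q$ forces $n\in f(y)$. Then $r$ forces it too. Otherwise, some $r\cat s$ would force the opposite, and $q\cat s\subseteq r\cat s$. In the same way, if $p$ is antitone and $r$ forces $n\in f(y)$, then so does $q$.

In the local theorem of \cite{NC}, the identity and the skip arise from the two directions in which a bit of $f$ can change when its argument grows. The uniformity function then allows one such change to be reused infinitely often. We have no uniformity function. Instead, we choose the indices one at a time, each before the coding that it has to survive.

\begin{lemma}\label{lem:lower}
\leavevmode
\begin{enumerate}[(a)]
\item If the monotone conditions are not dense, there is a set $C$ such that $A^\diamond\leq_ef(A)\oplus C$ for all $A\geq_eC$.
\item If the antitone conditions are not dense, there is a set $C$ such that $A\leq_ef(A)\oplus C$ for all $A\geq_eC$.
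\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). Fix a condition $p$ with no monotone extension. We work in the space $[p]^\N$, whose points are arrays $z=(z_0,z_1,\dots)$ with rows $z_k\in[p]$. Its basic open sets are given by finite partial arrays $\pi$. Let $\theta z=(z_1,z_2,\dots)$. Since $z_0\leq_ez$ and $\theta z\leq_ez$, for every $z$ there are enumeration operators $\Phi$ and $\Psi$ with
\begin{equation}\label{eq:step}
f(z_0)=\Phi(f(z))\qquad\text{and}\qquad f(\theta z)=\Psi(f(z)).
\end{equation}
Say that $\pi$ \emph{secures} $(\Phi,\Psi)$ if \eqref{eq:step} holds for generic $z\in[\pi]$. By the Baire category theorem, every $\pi$ has an extension that secures some pair.

Let $\ca G$ be the set of all $z$ such that, for every $k$,
\begin{itemize}
\item if $\theta^kz\in[\pi]$ and $\pi$ secures $(\Phi,\Psi)$, then \eqref{eq:step} holds for $\theta^kz$; and
\item if an initial segment of $z_k$ forces $n\in f(y)$ or $n\notin f(y)$, then that statement is true of $z_k$.
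\end{itemize}
The maps $z\mapsto\theta^kz$ and $z\mapsto z_k$ are continuous and open, so $\ca G$ is comeager. Fix dense open sets $\ca O_k$ with $\bigcap_k\ca O_k\subseteq\ca G$.

We build arrays $z^X\in\ca G$ for all $X\subseteq\N$ at once. At the start of stage $k$, we have a finite partial array $\pi_\sigma$ for each $\sigma\in2^k$. They all have the same domain, and they agree on the rows with index at least $k$. Stage $k$ has three steps.
\begin{enumerate}[(1)]
\item Add the same new entries to every $\pi_\sigma$, in rows with index at least $k$. Do this so that these rows, shifted by $\theta^k$, secure some pair $(\Phi_k,\Psi_k)$, and so that row $k$ is a condition $p_k$ extending $p$.
\item Since $p_k$ is not monotone, it has extensions $q_k\subseteq r_k$ such that, for some $n_k$, $q_k$ forces $n_k\in f(y)$ and $r_k$ forces $n_k\notin f(y)$. Obtain $\pi_{\sigma0}$ and $\pi_{\sigma1}$ from $\pi_\sigma$ by extending row $k$ to $q_k$ and $r_k$, respectively.
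\item For each $\tau\in2^{k+1}$ in turn, extend $\pi_\tau$ so that $[\pi_\tau]\subseteq\ca O_k$, and add the same new entries to all the other arrays. Then fill the $k$-th position of $\N\times\N$, in the same way in all of them, if it is still empty.
\end{enumerate}
Let $z^X=\bigcup_k\pi_{X\res k}$, which belongs to $\ca G$. Row $k$ of $z^X$ is $z^\varnothing_k$ if $k\notin X$ and $z^\N_k$ if $k\in X$, and $z_k^\varnothing\subseteq z_k^\N$. Let $C$ be a total set that computes $z^\varnothing$, $z^\N$, and the sequence of indices $(\Phi_k,\Psi_k,n_k)_{k\in\N}$. Then $z^X\leq_eX\oplus C$. Moreover,
\[k\notin X\iff n_k\in f(z^X_k)=\Phi_k\Psi_{k-1}\cdots\Psi_0\big(f(z^X)\big),\]
so $\overline X\leq_ef(z^X)\oplus C$. Given $A\geq_eC$, take $X=K_A$. Then $z^X\leq_eA$, and therefore $A^\diamond\leq_ef(A)\oplus C$.

For (b), the same construction gives $k\in X$ if and only if $n_k\in f(z^X_k)$. So $K_A\leq_ef(A)\oplus C$.
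\end{proof}

When Lemma~\ref{lem:lower} does not apply, we get upper bounds instead. The argument resembles the usual construction of an exact pair: a fixed set that can be enumerated from generic lists only needs finitely many of their entries.

\begin{lemma}\label{lem:upper}
Suppose that $f(A)\leq_e(A\oplus C)'$ for all $A$. For a condition $p$, let $\hat p=\big((p\oplus C)^{(1)}\big)^+$.
\begin{enumerate}[(a)]
\item If the monotone conditions are dense, there is a condition $p$ such that every $Y\in\ca Y$ satisfies $f(Y)\leq_eq\oplus\hat p$ for some condition $q$.
\item If the antitone conditions are dense, there is a condition $p$ such that every $Y\in\ca Y$ satisfies $f(Y)\leq_e(q\oplus\hat p)^\diamond$ for some condition $q$.
\item If both are dense, there is a condition $p$ such that every $Y\in\ca Y$ satisfies $f(Y)\leq_e\hat p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Baire category theorem, some $p$ forces $f(y)=\Gamma((y\oplus C)')$ for a fixed $\Gamma$. Extend $p$ so that it is monotone, antitone, or both, according to the case. Take $I$ from Lemma~\ref{lem:normal}(c), and write $\ca F_e$ for $\ca F_{W_e^C}$. For a condition $r$, let $r_{\min}$ and $r_{\max}$ be the points of $[r]$ obtained by appending infinitely many copies of $\varnothing$ and of $\N$, respectively.

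Say that an extension $r$ of $p$ \emph{certifies} $n$ if there is $(n,D,e)\in I$ with $D\subseteq r_{\min}$ and $r_{\max}\in\ca F_e$. Since $\ca F_e$ is closed under subsets, such an $r$ forces $n\in f(y)$. Conversely, a generic $y\in[p]$ avoids the boundary of each closed set $\ca F_e\cap\ca Y^\N$. So if $n\in f(y)$, then all long enough initial segments of $y$ certify $n$.

Fix $Y\in\ca Y$. A generic $y$ has $Y$ as an entry, so $f(Y)\leq_ef(y)$. Hence there are an extension $q$ of $p$ and an operator $\Theta$ such that $q$ forces $f(Y)=\Theta(f(y))$. Call a finite set $H$ \emph{possible} if some extension of $q$ forces $H\subseteq f(y)$. Then $a\in f(Y)$ if and only if $\Theta$ has an axiom $\langle a,H\rangle$ with $H$ possible. In each case, we will find a set $L$ below the required bound whose finite subsets are exactly the possible sets. This suffices, because then $f(Y)=\Theta(L)$.

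(a) Let $L$ be the set of all $n$ that are certified by some $r$ such that $r_{\min}\subseteq q_{\max}$ and all entries of $r$ beyond $p$ are finite. For conditions with finite entries beyond $p$, certification is c.e.\ in $(p\oplus C)^{(1)}$, and $r_{\min}\subseteq q_{\max}$ is a finite positive fact about $q$. So $L\leq_eq\oplus\hat p$.

Let $H\subseteq L$ be finite. Pad the witnesses for the elements of $H$ with copies of $\varnothing$, and pad $q$ with copies of $\N$, until all have the same length. By monotonicity, the padded $q$ forces $H\subseteq f(y)$. Conversely, if $n$ belongs to a possible set, then some extension $s$ of $q$ certifies $n$, say through $(n,D,e)$. Replace each entry of $s$ beyond $p$ by the corresponding column of $D$. The resulting condition $r\subseteq s$ still certifies $n$, and $r_{\min}\subseteq q_{\max}$. So $n\in L$.

(c) Define $L$ as in (a), but without the requirement that $r_{\min}\subseteq q_{\max}$. Then $L\leq_e\hat p$. Any two extensions of $p$ of the same length force the same statements $n\in f(y)$, because both contain the extension of $p$ by copies of $\varnothing$. With this in place of monotonicity, the argument for (a) applies.

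(b) Let $q^\ell$ be $q$ followed by $\ell$ copies of $\varnothing$. Let $L$ be the set of all $n$ for which there are $\ell$ and $(n,D,e)\in I$ such that
\[D\subseteq p_{\max},\qquad D\text{ lies in the first }|q|+\ell\text{ columns},\qquad q^\ell_{\max}\cup D\in\ca F_e.\]
The triples $(\ell,D,e)$ that violate the last requirement can be enumerated from $q\oplus C^+$. The other requirements are c.e.\ in $p\oplus C$. So $L\leq_e(q\oplus\hat p)^\diamond$.

If $n\in L$ through $\ell$ and $D$, then adding the columns of $D$ to the entries of $q^\ell$ gives a condition that extends $p$ and certifies $n$. Since $p$ is antitone, $q^\ell$ forces $n\in f(y)$. The conditions $q^\ell$ form a chain, so every finite subset of $L$ is possible. Conversely, if $n$ belongs to a possible set, then some extension $s$ of $q$ certifies $n$ through some $(n,D,e)$. For $\ell=|s|-|q|$, we have $D\subseteq s_{\min}\subseteq p_{\max}$ and $q^\ell_{\max}\cup D\subseteq s_{\max}\in\ca F_e$. So $n\in L$.
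\end{proof}

\section{A Positive Global Result}\label{sec:positive}

We are ready to prove that the enumeration jump and the skip have no competitors.

\begin{theorem}\label{thm:unique}
Let $f\colon\PN\to\PN$ be Borel and order-preserving, and suppose that $X\leq_e f(X)\leq_e X'$ for every total $X$ in some cone. Then $f$ is equivalent, on a cone of enumeration degrees, to one of
\[A\mapsto A,\qquad A\mapsto A^\diamond,\qquad A\mapsto A'.\]
\end{theorem}

Lemma~\ref{lem:upper} bounds $f(Y)$ with help from finitely many other members of $\ca Y$. To reach a contradiction from it, we need a family in which that help is useless. The next lemma supplies one, and it takes the place of the Cone Theorem. Its proof follows the method of Louveau's separation theorem \cite{Louveau}.

We use three standard facts from effective descriptive set theory; see \cite{Gao,Mosch}.
\begin{enumerate}[(F1)]
\item The class $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1$ subsets of $\N$. These sets have a $\Pi^1_1$ set of indices, on which both membership and non-membership are uniformly $\Pi^1_1$.
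\item If $\ca S\subseteq\PN$ is $\Sigma^1_1$ and nonempty, so is $\{Y\in\ca S\mid\omega_1^Y=\omega_1^{CK}\}$. The $\Sigma^1_1$ subsets of this set form a basis for a Polish topology, the Gandy--Harrington topology.
\item Let $\ca Q$ be $\Sigma^1_1$, and let the set $H\subseteq\N$ and the relation $R$ be $\Pi^1_1$. If for every $\xi\in\ca Q$ there is $k\in H$ with $R(\xi,k)$, then the same is true for some $\Delta^1_1$ subset of $H$.
\end{enumerate}
For (F3), Kreisel's selection theorem chooses $k$ by a partial function with $\Pi^1_1$ graph. The image of $\ca Q$ is a $\Sigma^1_1$ subset of $H$, and $\Sigma^1_1$ separation gives the $\Delta^1_1$ set.

\begin{lemma}\label{lem:indep}
Let $f$ be Borel and let $O$ be the identity or the skip. Suppose that $f\nleq_e^\cone O$. Then for every $C$ there are sets $Y_0,Y_1,\dots$ such that, for all $k$,
\[f(Y_k)\nleq_eO(Y_k\oplus C_k),\qquad\text{where }C_k=\Big(\big(C\oplus\textstyle\bigoplus_{i\neq k}Y_i\big)^{(1)}\Big)^+.\]
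\end{lemma}

\begin{proof}
Relativizing, we may assume that $f$ is $\Delta^1_1$. Let
\[\ca S=\{Y\mid f(Y)\nleq_eO(Y\oplus B)\text{ for every }\Delta^1_1\text{ set }B\}.\]
This set is $\Sigma^1_1$ by (F1). It is nonempty, since otherwise $f(Y)\leq_eO(Y)$ for every $Y$ above all the $\Delta^1_1$ sets. Let $\ca X\subseteq\ca S$ be the Polish space given by (F2). We show that, for an arbitrary set $B$, the set $\{Y\in\ca X\mid f(Y)\leq_eO(Y\oplus B)\}$ is meager in $\ca X$. By the Kuratowski--Ulam theorem, a generic point of $\ca X^\N$ is then as required.

Suppose not. Then for some $\Gamma$, the set $\ca E=\{Y\mid f(Y)=\Gamma(O(Y\oplus B))\}$ is comeager in a nonempty $\Sigma^1_1$ set $\ca A\subseteq\ca X$. Let
\[\ca A_n^1=\{Y\in\ca A\mid n\in f(Y)\}\qquad\text{and}\qquad\ca A_n^0=\{Y\in\ca A\mid n\notin f(Y)\}.\]
Take $O$-sets $\ca B_{n,j}$ for $\Gamma$ and $B$ from Lemma~\ref{lem:normal}(a). A $\Sigma^1_1$ subset of $\ca B_{n,j}\cap\ca A_n^0$ is open in $\ca A$ and disjoint from $\ca E$, so it is empty.

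We claim that every $Y\in\ca A_n^1$ belongs to an $O$-set that has a $\Delta^1_1$ code and is disjoint from $\ca A_n^0$. The set of counterexamples is $\Sigma^1_1$ by (F1). Suppose that it is nonempty. The sets $\ca B_{n,j}$ cover a comeager part of it, and each of them is open or closed. So some $\ca B_{n,j}$ contains a nonempty $\Sigma^1_1$ set $\ca V$ of counterexamples.

If $O$ is the identity, take $Y\in\ca V$ and a finite $D\subseteq Y$ with $\ca U_{\{D\}}\subseteq\ca B_{n,j}$. The set $\ca U_{\{D\}}\cap\ca A_n^0$ is $\Sigma^1_1$, hence empty. So $Y$ is not a counterexample after all.

If $O$ is the skip, let $W$ be the $\Pi^1_1$ collection of finite sets that are contained in no member of $\ca V$. Then $\ca F_W$ is $\Sigma^1_1$. It is the least Scott closed set containing $\ca V$, so $\ca F_W\subseteq\ca B_{n,j}$, and hence $\ca F_W\cap\ca A_n^0=\varnothing$. In other words, every member of $\ca A_n^0$ contains some $D\in W$. By (F3), this remains true for a $\Delta^1_1$ collection $W_0\subseteq W$. Now $\ca F_{W_0}$ contains $\ca V$ and is disjoint from $\ca A_n^0$. This contradiction proves the claim.

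Let $H$ be the $\Pi^1_1$ set of pairs $\langle n,k\rangle$ such that $k$ is an index of a $\Delta^1_1$ code for an $O$-set $\ca C_k$ disjoint from $\ca A_n^0$. By the claim and (F3), there is a $\Delta^1_1$ set $H_0\subseteq H$ such that, for all $Y\in\ca A$ and all $n$,
\[n\in f(Y)\iff\exists k\,(\langle n,k\rangle\in H_0\ \&\ Y\in\ca C_k).\]
The join $B_0$ of $H_0$ and the codes indexed in $H_0$ is $\Delta^1_1$. By Lemma~\ref{lem:normal}(b), $f(Y)\leq_eO(Y\oplus B_0^+)$ for all $Y\in\ca A$. This contradicts $\ca A\subseteq\ca S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $C$ be a total set such that $X\leq_ef(X)\leq_eX'$ for all total $X\geq_eC$. Given $A$, Theorem~\ref{thm:soskov} provides a total $X\geq_eA\oplus C$ with $X'\equiv_e(A\oplus C)'$. Therefore
\begin{equation}\label{eq:bound}
f(A)\leq_ef(X)\leq_e(A\oplus C)',
\end{equation}
and Lemma~\ref{lem:upper} is available. Also, for any fixed set $B$, we have $B\leq_ef(A)$ whenever $A\geq_eB^+\oplus C$. So the constant in Lemma~\ref{lem:lower} can be absorbed into $f$. Consider the two statements
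\[\text{(S)}\quad A^\diamond\leq_ef(A)\text{ on a cone},\qquad\qquad\text{(I)}\quad A\leq_ef(A)\text{ on a cone}.\]
By Lemma~\ref{lem:lower}, if (S) fails, then the monotone conditions are dense for every family $\ca Y$. If (I) fails, then the antitone conditions are dense for every $\ca Y$. There are four cases.

Suppose that both statements hold. Then $A'\equiv_eA\oplus A^\diamond\leq_ef(A)$ on a cone. By \eqref{eq:bound}, $f$ is equivalent to the enumeration jump on a cone.

Suppose that (I) holds and (S) fails. We show that $f(A)\leq_eA$ on a cone. If not, take $Y_k$ and $C_k$ from Lemma~\ref{lem:indep}, with $O$ the identity. Let $\ca Y$ consist of $\N$, the finite sets, and the sets $Y_k\cup D$ with $D$ finite. Take $p$ from Lemma~\ref{lem:upper}(a). It has finitely many entries, so $p\leq_T\bigoplus_{i\neq k}Y_i$ for all large $k$. Fix such a $k$. Then $\hat p\leq_eC_k$, and every condition $q$ satisfies $q\leq_eY_k\oplus C_k$. So, for a suitable $q$,
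\[f(Y_k)\leq_eq\oplus\hat p\leq_eY_k\oplus C_k,\]
contrary to the choice of $Y_k$. Thus $f$ is equivalent to the identity on a cone.

Suppose that (S) holds and (I) fails. If $f(A)\leq_eA^\diamond$ does not hold on a cone, repeat the previous argument with $O$ the skip and with Lemma~\ref{lem:upper}(b). This gives
\[f(Y_k)\leq_e(q\oplus\hat p)^\diamond\leq_e(Y_k\oplus C_k)^\diamond,\]
again a contradiction. Thus $f$ is equivalent to the skip on a cone.

Finally, suppose that both statements fail. Let $\ca Y$ be the family of all sets arithmetical in $C$, and take $p$ from Lemma~\ref{lem:upper}(c). The set $Y=(\hat p)'$ is total, lies above $C$, and belongs to $\ca Y$. So $(\hat p)'\leq_ef(Y)\leq_e\hat p$, which is impossible.
\end{proof}

We record the two most informative special cases. The first characterizes the jump and the skip by their restriction to the Turing degrees.

\begin{corollary}
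Up to equivalence on a cone, the Turing jump has exactly two Borel order-preserving extensions to the enumeration degrees: the skip and the enumeration jump.
\end{corollary}

\begin{proof}
The identity does not extend the Turing jump, so Theorem~\ref{thm:unique} leaves two options. They differ on every degree that is not cototal \cite{Skip}, and every cone contains such degrees \cite[Section~3]{NC}.
\end{proof}

The second says that Post's problem has no Borel order-preserving solution in the enumeration degrees.

\begin{corollary}
If $f$ is Borel and order-preserving and $A\leq_ef(A)\leq_eA'$ on a cone, then $f(A)\equiv_eA$ on a cone or $f(A)\equiv_eA'$ on a cone.
\end{corollary}

\section{Further Questions}\label{sec:questions}

The Turing jump has two Borel order-preserving extensions, while the extensions of the triple jump are ill-founded. Neither of our methods reaches the level in between. Lemma~\ref{lem:upper} depends on the normal form for reductions to $A'$, and recognizing an $n$-code already uses $A''$.

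\begin{question}
Are the Borel order-preserving functions between $A\mapsto A'$ and $A\mapsto A''$ well-quasi-ordered by $\leq_e^\cone$?
\end{question}

Steel conjectured that every Turing-invariant function is uniformly invariant up to equivalence on a cone \cite{Steel}. The Borel version of this statement is false in the enumeration degrees \cite{NC}. However, Theorem~\ref{thm:unique} shows that order preservation does imply uniformity between the identity and the jump.

\begin{question}
Is every Borel order-preserving function on the enumeration degrees equivalent on a cone to a uniformly order-preserving one?
\end{question}

On the cototal degrees, the skip and the jump coincide, so there is a single candidate for the hierarchy that Martin's Conjecture describes. Our construction makes no attempt to produce a cototal degree.

\begin{question}
Can the set $A$ in Theorem~\ref{thm:failure} have cototal degree? Can it have continuous degree?
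\end{question}

\begin{thebibliography}{99}

\bibitem{Skip} U.~Andrews, H.~A. Ganchev, R.~Kuyper, S.~Lempp, J.~S. Miller, A.~A. Soskova, and M.~I. Soskova, \emph{On cototality and the skip operator in the enumeration degrees}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1631--1670.

\bibitem{Bard} V.~Bard, \emph{Uniform Martin's conjecture, locally}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5369--5380.

\bibitem{Cooper} S.~B. Cooper, \emph{Partial degrees and the density problem. Part 2: The enumeration degrees of the $\Sigma_2$ sets are dense}, J. Symbolic Logic \textbf{49} (1984), 503--513.

\bibitem{Gao} S.~Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KNP} T.~Kihara, K.~M. Ng, and A.~Pauly, \emph{Enumeration degrees and non-metrizable topology}, arXiv:1904.04107.

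\bibitem{Louveau} A.~Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 363--378.

\bibitem{LS} P.~Lutz and B.~Siskind, \emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}, J. Amer. Math. Soc. \textbf{38} (2025), 319--367.

\bibitem{Mosch} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{NC} A.~Nakid Cordero, \emph{Martin's Conjecture in the enumeration degrees}, arXiv:2510.19147.

\bibitem{SS} T.~A. Slaman and J.~R. Steel, \emph{Definable functions on degrees}, Cabal Seminar 81--85, Lecture Notes in Mathematics 1333, Springer, 1988, 37--55.

\bibitem{Soskov} I.~N. Soskov, \emph{A jump inversion theorem for the enumeration jump}, Arch. Math. Logic \textbf{39} (2000), 417--437.

\bibitem{Steel} J.~R. Steel, \emph{A classification of jump operators}, J. Symbolic Logic \textbf{47} (1982), 347--358.

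\end{thebibliography}

\end{document}
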